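\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\vb}[1]{\mathbf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title{A short proof of stability for the inverse electroseismic problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a porous rock filled with an electrolyte, electromagnetic waves are partly converted into seismic waves. Bonnetier, Triki and Xue proved a H\"older stability estimate for the recovery of the electric parameters and of the coupling coefficient from fields measured near the boundary. We give a short, self-contained proof of their theorem. The unknown parameters and the first time derivatives of the fields are shown to satisfy a single differential inequality, which is treated by one Carleman estimate with a quadratic weight. The resulting estimate is Lipschitz and uses two fewer derivatives of the data.
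\end{abstract}

\section{Introduction}

An electromagnetic wave that crosses a saturated porous rock drives the ions in the pore fluid. The fluid then moves relative to the solid frame and emits a seismic wave, which carries information on the electric properties of the rock to the surface. Pride \cite{Pride} described this effect by coupling the Maxwell equations with those of Biot \cite{Biot}. At low frequency, and without feedback on the electromagnetic field, one obtains the model studied by Bonnetier, Triki and Xue \cite{BTX}. With the stress and the pore pressure eliminated, it reads
\begin{gather}
\partial_t\vb D-\curl(\alpha\vb B)+\gamma\vb D=\vb 0,\qquad
\partial_t\vb B+\curl(\beta\vb D)=\vb 0,\qquad \dv\vb D=\dv\vb B=0,\label{maxwell}\\
\rho\,\partial_t^2\vb u+\rho_f\partial_t^2\vb w=\nabla(\lambda\dv\vb u+C\dv\vb w)+\dv\big(G(\nabla\vb u+\nabla\vb u^T)\big),\label{biot1}\\
\rho_f\partial_t^2\vb u+\rho_e\partial_t^2\vb w=\nabla(C\dv\vb u+M\dv\vb w)-\tfrac{\eta}{\kappa}\partial_t\vb w+\xi\vb D\label{biot2}
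\end{gather}
in $Q=\Omega\times(-T,T)$, where $\Omega\subset\mathbb R^3$ is a smooth bounded domain. The initial conditions are
\begin{equation}\label{initial}
\vb D=\vb D_0,\quad \vb B=\vb B_0,\quad \vb u=\vb w=\partial_t\vb u=\partial_t\vb w=\vb 0\qquad\text{at }t=0.
\end{equation}
Here $\vb D,\vb B$ are the electric and magnetic fluxes, $\vb u$ is the displacement of the solid, and $\vb w$ is the relative displacement of the fluid. As in \cite{BTX}, the stability result concerns smooth solutions. Their boundary conditions will play no role.

The coefficients depend on $x$ only. The electric parameters $\alpha,\beta>0$ and $\gamma$, and the coupling coefficient $\xi$, are unknown. The densities $\rho,\rho_f,\rho_e$, the moduli $\lambda,G,C,M$ and the friction coefficient $\eta/\kappa$ are known and positive on $\overline\Omega$. We call them the Biot coefficients, and we assume that
\[
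\vb R=\begin{pmatrix}\rho&\rho_f\\ \rho_f&\rho_e\end{pmatrix},\qquad
\vb K=\begin{pmatrix}\lambda+2G&C\\ C&M\end{pmatrix}
\]
are positive definite. Put $\rho_0=\det\vb R$. The squared wave speeds are $\alpha\beta$ for electromagnetic waves, $c_s=\rho_eG/\rho_0$ for shear waves, and the eigenvalues $c_1,c_2$ of $\vb R^{-1}\vb K$ for compressional waves. The matrix $\tilde{\vb a}$ of \cite{BTX} has the same trace and determinant as $\vb R^{-1}\vb K$, hence the same eigenvalues. The inverse problem is to find $(\alpha,\beta,\gamma,\xi)$ from the fields in $Q_\omega=\omega\times(-T,T)$, where $\omega$ is the intersection of $\Omega$ with an open neighborhood of $\partial\Omega$.

\vskip .3cm
The electromagnetic half of this problem was studied in the frequency domain, with internal data, in \cite{CY,CdH}, and a source problem for the seismic half in \cite{GLY}. The full problem is treated in \cite[Theorem 4.1]{BTX} by the method of Bukhgeim and Klibanov \cite{BK}, building on \cite{BCS} for the Maxwell system and on \cite{BY} for the Biot system. We know of no other proof of that theorem. The argument of \cite{BTX} quotes Carleman estimates for the scalar wave equation, for a $2\times2$ wave system and for the stationary div--curl system. It derives further estimates for the Maxwell and Biot systems, applies them to three successive time derivatives, and ends with an optimization in the large parameter.

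We reprove the theorem, in the stronger form of Theorem \ref{thm:main}, without quoting any estimate. The simplification comes from counting the unknown parameters among the unknown fields. A function of $x$ alone solves an ordinary differential equation in $t$, and so can be handled together with the non-propagating part of $\vb w$. It also solves a wave equation whose source is its own Laplacian, and this makes the div--curl estimate unnecessary. After one differentiation in time, the whole problem becomes a single differential inequality.

The techniques applied to that inequality are classical. For quadratic weights, and for weighted bounds on integrals in time, see \cite{Klibanov}. Carleman and energy estimates were combined to obtain Lipschitz stability in \cite{KM}. The weighted energy identity that reaches $t=0$ is due to Imanuvilov and Yamamoto \cite{IY}; see also \cite{HIY}. Taking the divergence and the curl of the seismic equations follows \cite{EINT,BY}, and integrating the remaining fluid unknowns in time follows \cite{BTX}.

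\vskip .3cm
Section \ref{sec:carleman} contains the Carleman estimate and its consequence for differential inequalities. In Section \ref{sec:inverse} we state the stability theorem and deduce it from that consequence.

\section{A Carleman estimate for a matrix wave operator}\label{sec:carleman}

Fix $x_*\notin\overline\Omega$ and $c_0\in(0,1)$. The condition imposed in \cite{BTX} on a squared speed $c$ is
\begin{equation}\label{convex}
c\in C^1(\overline\Omega),\qquad c>0,\qquad \frac{\nabla c\cdot(x-x_*)}{2c}<1-c_0\quad\text{on }\overline\Omega.
\end{equation}
We translate $x_*$ to the origin and set $X=x\cdot\nabla$. The set $\Omega_0=\Omega\setminus\omega$ is compact. Fix $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $\Omega_0$, and let $\Omega_1=\supp\chi$. We write $|U|_1^2=|U|^2+|\nabla_{x,t}U|^2$. The symbol $C_0$ denotes constants independent of the large parameter $\tau$, and $a\lesssim b$ means $a\le C_0b$.

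\begin{definition}
A symmetric matrix $P\in C^1(\overline\Omega)$ is \emph{admissible} if $P$ and $2P+XP$ are positive definite on $\Omega_1$.
\end{definition}

By compactness, an admissible matrix satisfies, for some $\delta\in(0,1)$,
\begin{equation}\label{delta}
P\ge\delta I,\qquad P_\delta:=(1-\delta)P+\tfrac12XP\ge\delta I,\qquad |P|+|\nabla P|\le\delta^{-1}\quad\text{on }\Omega_1.
\end{equation}
Our constants depend on $P$ only through $\delta$ and the size of the matrix. If $c$ satisfies \eqref{convex}, then $P=c^{-1}I$ is admissible because $2P+XP\ge2c_0P$, and $\delta$ is controlled by $c_0$, $\min c$ and $\|c\|_{C^1}$.

Given an admissible $P$, let
\[
L=P\partial_t^2-\Delta,\qquad \varphi(x,t)=\tfrac12\big(|x|^2-\varsigma t^2\big),\qquad\varsigma=T^{-3/2}.
\]
Since $\varsigma T^2=T^{1/2}$, we may and do take $T\ge1$ so large that
\begin{equation}\label{weight}
\varphi(x,0)\ge0,\qquad \varphi(x,t)\le-1\quad\text{for }x\in\Omega,\ |t|\ge T/2.
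\end{equation}
For $\tau\ge0$ and a vector-valued $V\in C^2(\overline Q)$ supported in $\Omega_1\times[-T,T]$, define
\[
E_\tau(t)=\int_\Omega e^{2\tau\varphi}\big(PV_t\cdot V_t+|\nabla V|^2+|V|^2\big)\,dx.
\]
This is comparable to $\int_\Omega e^{2\tau\varphi}|V|_1^2\,dx$. One integration by parts gives
\[
E_\tau'=2\int_\Omega e^{2\tau\varphi}(LV+V-2\tau XV)\cdot V_t\,dx-2\tau\varsigma tE_\tau,
\]
and therefore
\begin{equation}\label{energy}
|E_\tau'|\lesssim(1+\tau)E_\tau+\int_\Omega e^{2\tau\varphi}|LV|^2\,dx.
\end{equation}

\begin{lemma}\label{lem:carleman}
There is $T_0$, depending only on $\Omega$ and $\delta$, such that for each $T>T_0$ and all sufficiently large $\tau$,
\begin{equation}\label{carleman}
E_\tau(0)+\tau\int_{-T}^TE_\tau\,dt\lesssim\int_Qe^{2\tau\varphi}|LV|^2
\end{equation}
for every $V\in C^2(\overline Q)$ with compact support in $\Omega_1\times(-T,T)$.
\end{lemma}

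\begin{proof}
Put $v=e^{\tau\varphi}V$ and $q=|x|^2I-\varsigma^2t^2P$. Then
\[
e^{\tau\varphi}LV=P(\partial_t+\tau\varsigma t)^2v-(\nabla-\tau x)^2v
=\mathcal Av+2\tau\mathcal Bv+\tau(2-2\delta+\varsigma P)v,
\]
where
\[
\mathcal Av=Pv_{tt}-\Delta v-\tau^2qv,\qquad \mathcal Bv=Xv+(\tfrac12+\delta)v+\varsigma tPv_t .
\]
We integrate by parts in $L^2(Q)$, using $\int Xf=-3\int f$ and the symmetry of $P$, $q$ and $Pq$:
\begin{align*}
\big(\mathcal Av,Xv+(\tfrac12+\delta)v\big)
&=\int_QP_\delta v_t\cdot v_t+\delta|\nabla v|^2+\tau^2\big((2-\delta)|x|^2|v|^2-\varsigma^2t^2P_\delta v\cdot v\big),\\
(\mathcal Av,tPv_t)
&=\int_Q-\tfrac12|Pv_t|^2+\sum_j\partial_jv\cdot\big(t(\partial_jP)v_t-\tfrac12P\partial_jv\big)+\tfrac{\tau^2}2\,\partial_t(tPq)v\cdot v.
\end{align*}
Let $N=\int_Q(|\nabla_{x,t}v|^2+\tau^2|v|^2)$. Recall that $|x|$ is bounded below on $\Omega$, and note that $\varsigma$ and $\varsigma|t|$ are at most $T^{-1/2}$. By \eqref{delta}, the two identities give
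\[
(\mathcal Av,\mathcal Bv)\ge(k_1-k_2T^{-1/2})N,
\]
with $k_1,k_2>0$ depending only on $\Omega$ and $\delta$. Choose $T_0\ge(2k_2/k_1)^2$, large enough for \eqref{weight} as well. For $T>T_0$,
\[
4k_1\tau N\le8\tau(\mathcal Av,\mathcal Bv)\le\|\mathcal Av+2\tau\mathcal Bv\|^2\le2\|e^{\tau\varphi}LV\|^2+C_0N.
\]
The last term is absorbed when $\tau$ is large. Since $\int E_\tau\,dt\lesssim N$, this bounds the second term in \eqref{carleman}. The bound for the first follows from $E_\tau(0)\le\int_0^T|E_\tau'|\,dt$ and \eqref{energy}.
\end{proof}

The two compressional waves are coupled at top order. The estimate of \cite{BY} used for them in \cite{BTX} is proved by diagonalization, assuming $c_1\ne c_2$. A rotation serves the same purpose and allows the speeds to meet.

\begin{lemma}\label{lem:rotation}
Suppose that $\vb R,\vb K\in C^2(\overline\Omega)$ and that $c_1,c_2$ satisfy \eqref{convex}. Then there is a matrix $\vb W\in C^2(\overline\Omega)$ such that $\vb W^T\vb K\vb W=I$ and $\vb W^T\vb R\vb W$ is admissible.
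\end{lemma}

\begin{proof}
The eigenvalues $p_i=1/c_i$ of $S=\vb K^{-1/2}\vb R\vb K^{-1/2}$ satisfy $2p_i+Xp_i>0$. Take $\vb W=\vb K^{-1/2}e^{\vartheta J}$, with $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and a smooth function $\vartheta$. Then $\vb W^T\vb K\vb W=I$, and $\vb W^T\vb R\vb W=e^{-\vartheta J}Se^{\vartheta J}$ is admissible provided that $g=X\vartheta$ satisfies
\begin{equation}\label{gauge}
2S+XS+g\,(SJ-JS)>0\quad\text{on }\Omega_1.
\end{equation}

At each $x\in\Omega_1$ some number $g$ satisfies this inequality. If $p_1\ne p_2$ at $x$, use an oriented orthonormal eigenbasis of $S(x)$. The diagonal entries of $XS$ are then $Xp_1,Xp_2$, while $SJ-JS=(p_2-p_1)\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So we choose $g$ to cancel the off-diagonal entries. If $p_1=p_2=p$ at $x$, then $XS=\lim_{s\to0}(S(e^sx)-pI)/s$ has eigenvalues $Xp_1,Xp_2$, and we take $g=0$.

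Condition \eqref{gauge} is open in $x$ and convex in $g$. A partition of unity therefore gives a solution $g\in C_0^\infty(\Omega)$. Extended by zero, $g$ vanishes near the origin, so $\vartheta(x)=\int_0^1g(sx)\,ds/s$ is smooth and $X\vartheta=g$.
\end{proof}

We now couple the wave operator with an ordinary differential equation in time.

\begin{theorem}\label{thm:obs}
Let $P$ be admissible and $T>T_0$. Let $U\in C^2(\overline Q)$ and $Z$ be vector-valued, with $Z,Z_t$ continuous on $\overline Q$. Suppose that, for a constant $\Gamma$,
\begin{align}
|LU|+|Z_t|&\le\Gamma\big(|U|_1+|Z|\big)&&\text{in }Q,\label{hyp1}\\
|Z|&\le\Gamma\,\mathbf 1_{\Omega_0}|U|_1&&\text{at }t=0.\label{hyp2}
\end{align}
Then
\[
\int_{\Omega_0}|U|_1^2(x,0)\,dx\le C_0\|U\|_{H^1(Q_\omega)}^2,
\]
with $C_0$ independent of $U$ and $Z$.
\end{theorem}

\begin{proof}
Let $V=\chi U$, let $E_\tau$ be its energy, and put $\mathfrak D=\|U\|^2_{H^1(Q_\omega)}$. We have
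\[
|LV|\lesssim|U|_1+|Z|,\qquad |U|_1\le|V|_1+\mathbf 1_\omega|U|_1 .
\]
For fixed $x$, Gronwall's lemma and \eqref{hyp1}--\eqref{hyp2} give
\[
|Z(x,t)|^2\lesssim|V|_1^2(x,0)+\int_{-|t|}^{|t|}|U|_1^2(x,t')\,dt'.
\]
Multiply by $e^{2\tau\varphi(x,t)}$, and use $\varphi(x,t)\le\varphi(x,t')$ for $|t'|\le|t|$. For $\tau\ge0$ and $0\le s\le T$, we obtain
\begin{equation}\label{source}
\int_{-s}^s\!\int_\Omega e^{2\tau\varphi}|LV|^2\lesssim\int_{-s}^sE_\tau\,dt+\theta(\tau)E_\tau(0)+e^{C_0\tau}\mathfrak D,
\qquad\theta(\tau)=\int_{-T}^Te^{-\tau\varsigma t^2}dt.
\end{equation}

First take $\tau=0$. By \eqref{energy} and \eqref{source},
\[
E_0(s)+E_0(-s)\lesssim E_0(0)+\mathfrak D+\int_{-s}^sE_0\,dt,
\]
so $E_0(t)\lesssim E_0(0)+\mathfrak D$ for all $|t|\le T$, again by Gronwall's lemma. With \eqref{weight}, this gives for every $\tau\ge0$
\begin{equation}\label{tail}
E_\tau(t)\le e^{-2\tau}E_0(t)\lesssim e^{-2\tau}E_\tau(0)+\mathfrak D\qquad\text{when }T/2\le|t|\le T.
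\end{equation}

Next apply Lemma \ref{lem:carleman} to $\zeta(t)V$, where $\zeta\in C_0^\infty(-T,T)$ equals $1$ on $[-T/2,T/2]$. We have $|L(\zeta V)|\lesssim|LV|+\mathbf 1_{|t|\ge T/2}|V|_1$. Hence \eqref{source} with $s=T$ and \eqref{tail} yield
\[
E_\tau(0)+\tau\int_{-T/2}^{T/2}E_\tau\,dt\lesssim\int_{-T/2}^{T/2}E_\tau\,dt+\big(\theta(\tau)+e^{-2\tau}\big)E_\tau(0)+e^{C_0\tau}\mathfrak D.
\]
Since $\theta(\tau)\to0$ as $\tau\to\infty$, a fixed large $\tau$ absorbs the first two terms on the right. Thus $E_0(0)\le E_\tau(0)\lesssim\mathfrak D$, and it remains to recall that $V=U$ near $\Omega_0$.
\end{proof}

\section{The inverse problem}\label{sec:inverse}

Consider two sets of parameters $(\alpha_k,\beta_k,\gamma_k,\xi_k)$, $k=1,2$, and two sets of initial values $(\vb D_0^{(j)},\vb B_0^{(j)})$, $j=1,2$. Let $\vb D_k^{(j)},\vb B_k^{(j)},\vb u_k^{(j)},\vb w_k^{(j)}$ be corresponding solutions of \eqref{maxwell}--\eqref{initial}. From now on, omitting the index $k$ denotes a difference: $\alpha=\alpha_2-\alpha_1$, $\vb D^{(j)}=\vb D_2^{(j)}-\vb D_1^{(j)}$, and so on. Set
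\begin{align*}
\Lambda&=|\alpha|^2+|\beta|^2+|\gamma|^2+|\xi|^2+|\nabla\alpha|^2+|\nabla\beta|^2+|\nabla\gamma|^2+|\nabla\xi|^2+|\nabla\nabla\alpha|^2+|\nabla\nabla\beta|^2,\\
\mathfrak O&=\sum_{j=1}^2\big\|(\vb D^{(j)},\vb B^{(j)})\big\|^2_{H^2(Q_\omega)}+\big\|(\vb u^{(1)},\vb w^{(1)})\big\|^2_{H^3(Q_\omega)}.
\end{align*}
The $12\times7$ matrix $\vb M(x)$ of \cite{BTX} acts on $(\vb h,h_0,\vb h')\in\mathbb R^3\times\mathbb R\times\mathbb R^3$ by
\[
\vb M(x)(\vb h,h_0,\vb h')=\big(\vb h\times\vb B_0^{(j)}-h_0\vb D_0^{(j)},\ -\vb h'\times\vb D_0^{(j)}\big)_{j=1,2}.
\]

\begin{theorem}\label{thm:main}
Make the following assumptions.
\begin{enumerate}
\item[(i)] The Biot coefficients belong to $C^2(\overline\Omega)$, and $c_s,c_1,c_2$ satisfy \eqref{convex}.
\item[(ii)] $\alpha_k,\beta_k\in C^2(\overline\Omega)$ and $\gamma_k,\xi_k\in C^1(\overline\Omega)$, the two sets of parameters agree in $\omega$, and $\alpha_2\beta_2$ satisfies \eqref{convex}.
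\item[(iii)] At each point of $\Omega_0$, some $7\times7$ minor of $\vb M$ is nonzero.
\item[(iv)] $\vb D_k^{(j)},\vb B_k^{(j)}\in C^3(\overline Q)$ and $\vb u_k^{(1)},\vb w_k^{(1)}\in C^4(\overline Q)$.
\end{enumerate}
There is a time $T_0$ such that, if $T>T_0$, then
\begin{equation}\label{lipschitz}
\int_\Omega\Lambda\le C_0\,\mathfrak O.
\end{equation}
The time $T_0$ depends only on $\Omega,\omega,x_*,c_0$, the Biot coefficients, and bounds for $\|\alpha_2\beta_2\|_{C^1}$ and $\|1/(\alpha_2\beta_2)\|_{L^\infty}$. The constant $C_0$ depends in addition on $T$, on the initial values, and on bounds for the parameters in the norms of (ii) and for $\vb D_1^{(j)},\vb B_1^{(j)}$ in $C^3(\overline Q)$.
\end{theorem}

\begin{remark}
Theorem 4.1 of \cite{BTX} assumes more smoothness and concludes that $\int_\Omega\Lambda\le C_0(\mathfrak O^{(1)}+\mathfrak O^{(2)})^\nu$ for some $\nu\in(0,1)$, where
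\[
\mathfrak O^{(j)}=\big\|(\vb D^{(j)},\vb B^{(j)})\big\|^2_{H^4(Q_\omega)}+\big\|(\vb u^{(j)},\vb w^{(j)})\big\|^2_{H^5(Q_\omega)}.
\]
This follows from \eqref{lipschitz} for every $\nu\in(0,1)$. Indeed, $\mathfrak O\le\mathfrak O^{(1)}+\mathfrak O^{(2)}$, and $\int_\Omega\Lambda\le(\int_\Omega\Lambda)^{1-\nu}(C_0\mathfrak O)^\nu$, where the first factor is controlled by the bounds on the parameters. If the fields are smooth only in the open cylinder $Q$, one first decreases $\Omega$ and $T$ slightly.
\end{remark}

\begin{remark}
A lower bound on $T$ is not displayed in the statement of \cite{BTX}. It enters there through the weight, which must be smaller at $t=\pm T$ than anywhere at $t=0$; compare \cite[(1.16)--(1.17)]{BY}. It cannot be dropped, since a change of $\xi$ far from $\omega$ needs a positive time to affect the fields in $\omega$. We do not optimize $T_0$. Besides the Carleman estimate, the proof of Theorem \ref{thm:obs} needs only a smooth even weight that decreases strictly in $|t|$ and satisfies $\max\varphi(\cdot,\pm T)<\min\varphi(\cdot,0)$. Any Carleman weight for $L$ with these properties can be used instead, with its own observation time.
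\end{remark}

The proof consists in choosing $U$ and $Z$ and checking the two hypotheses of Theorem \ref{thm:obs}.

\subsection{A closed differential inequality}

Differentiate the differences once in time, and set
\begin{gather*}
\vb d^{(j)}=\partial_t\vb D^{(j)},\qquad\vb b^{(j)}=\partial_t\vb B^{(j)},\qquad\vb y=\partial_t\vb u^{(1)},\qquad\vb z=\partial_t\vb w^{(1)},\\
\vb r=(r_1,r_2)^T=(\dv\vb y,\dv\vb z)^T,\qquad\vb m=\curl\vb y,\qquad\vb n=\rho_f\vb m_t+\rho_e\curl\vb z_t.
\end{gather*}
With $\vb W$ from Lemma \ref{lem:rotation}, define
\begin{align*}
U&=\big(\alpha,\beta,\vb y;\ \vb d^{(1)},\vb b^{(1)},\vb d^{(2)},\vb b^{(2)};\ \vb m;\ \vb W^{-1}\vb r\big),\qquad Z=\big(\Lambda^{1/2},\vb z_t,\vb n\big),\\
P&=\diag\big(I_5,\ (\alpha_2\beta_2)^{-1}I_{12},\ c_s^{-1}I_3,\ \vb W^T\vb R\vb W\big).
\end{align*}
The matrix $P$ is admissible, and it determines $T_0$ through Lemma \ref{lem:carleman}. The functions $U,Z$ have the regularity required in Theorem \ref{thm:obs}.

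Write $f\equiv g$ when $|f-g|\lesssim|U|_1+|Z|$ in $Q$, and call $f$ \emph{negligible} if $f\equiv0$. Then \eqref{hyp1} says that $LU$ and $Z_t$ are negligible. By definition, $\vb d^{(j)},\vb b^{(j)},\vb y,\vb m,\vb r$ and their first derivatives are negligible. So are $\vb z_t$, $\vb n$ and every term of $\Lambda^{1/2}$. It follows that
\begin{equation}\label{negligible}
\Delta\vb y=\nabla r_1-\curl\vb m\equiv0,\qquad\dv\vb z_t=\partial_tr_2\equiv0,\qquad\curl\vb z_t=\frac{\vb n-\rho_f\vb m_t}{\rho_e}\equiv0.
\end{equation}

\paragraph{The parameters.} They do not depend on $t$, so $\partial_t\Lambda^{1/2}=0$ and $(\partial_t^2-\Delta)(\alpha,\beta)=-\Delta(\alpha,\beta)\equiv0$.

\paragraph{The electromagnetic field.} Omitting $j$, we get from \eqref{maxwell}
\begin{align*}
\vb d_t&=\curl(\alpha_2\vb b)-\gamma_2\vb d+\vb f_1,&\vb f_1&=\curl(\alpha\,\partial_t\vb B_1)-\gamma\,\partial_t\vb D_1,\\
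\vb b_t&=-\curl(\beta_2\vb d)+\vb f_2,&\vb f_2&=-\curl(\beta\,\partial_t\vb D_1).
\end{align*}
Here $|\vb f_1|_1+|\vb f_2|_1\lesssim\Lambda^{1/2}$. Differentiate in $t$, substitute, and use $\dv\vb d=\dv\vb b=0$:
\[
\vb d_{tt}\equiv-\curl\big(\alpha_2\curl(\beta_2\vb d)\big)\equiv\alpha_2\beta_2\Delta\vb d,\qquad
\vb b_{tt}\equiv-\curl\big(\beta_2\curl(\alpha_2\vb b)\big)\equiv\alpha_2\beta_2\Delta\vb b.
\]

\paragraph{The seismic field.} The product rule gives
\[
\dv\big(G(\nabla\vb y+\nabla\vb y^T)\big)=2\nabla(Gr_1)-\curl(G\vb m)+\vb H_1,\qquad
\vb H_1=2\sum_i(\partial_iG)\nabla y_i-2r_1\nabla G.
\]
Put $\vb H_2=\xi_2\vb d^{(1)}+\xi\,\partial_t\vb D_1^{(1)}-\frac\eta\kappa\vb z_t$. Equations \eqref{biot1}--\eqref{biot2} then become
\begin{align}
\rho\,\vb y_{tt}+\rho_f\vb z_{tt}&=\nabla\big((\lambda+2G)r_1+Cr_2\big)-\curl(G\vb m)+\vb H_1,\label{y}\\
\rho_f\vb y_{tt}+\rho_e\vb z_{tt}&=\nabla(Cr_1+Mr_2)+\vb H_2.\label{z}
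\end{align}
The fields $\vb H_1,\vb H_2$, their divergences and their curls are negligible, by \eqref{negligible} and $\curl\nabla y_i=\vb 0$. In particular, both right-hand sides are negligible. Since $\vb R$ is invertible,
\[
\vb y_{tt}\equiv0,\qquad\vb z_{tt}\equiv0.
\]
Together with \eqref{negligible}, this gives $\vb y_{tt}\equiv\Delta\vb y$. It also lets us ignore derivatives of the densities when we differentiate \eqref{y}--\eqref{z}.

Taking divergences gives $\vb R\,\vb r_{tt}\equiv\vb K\Delta\vb r$. Multiplying by $\vb W^T$, we find
\[
\vb W^T\vb R\vb W\,\partial_t^2(\vb W^{-1}\vb r)\equiv\Delta(\vb W^{-1}\vb r).
\]
Taking curls, and using $\dv\vb m=0$, gives
\[
\rho\,\vb m_{tt}+\rho_f\curl\vb z_{tt}\equiv G\Delta\vb m,\qquad
\vb n_t=\rho_f\vb m_{tt}+\rho_e\curl\vb z_{tt}\equiv0.
\]
Eliminating $\curl\vb z_{tt}$, we get $\vb m_{tt}\equiv c_s\Delta\vb m$. Every component of $LU$ and of $Z_t$ has now been shown to be negligible, so \eqref{hyp1} holds.

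\subsection{The parameters at the initial time}

All fields in this subsection are evaluated at $t=0$. By \eqref{maxwell} and \eqref{initial},
\[
\vb M(\nabla\alpha,\gamma,\nabla\beta)=\big(\vb d^{(j)}-\alpha\curl\vb B_0^{(j)},\ \vb b^{(j)}+\beta\curl\vb D_0^{(j)}\big)_{j=1,2}.
\]
The right-hand side and its gradient are bounded by $C_0|U|_1$, since $\alpha$ and $\beta$ are components of $U$. By (iii), the left inverse $(\vb M^T\vb M)^{-1}\vb M^T$ is $C^1$ near the compact set $\Omega_0$. Hence all terms of $\Lambda$ that involve $\alpha,\beta,\gamma$ are bounded by $C_0|U|_1^2$ on $\Omega_0$.

Next, \eqref{biot1}--\eqref{initial} give
\begin{equation}\label{acceleration}
\vb y_t=\xi\vb a,\qquad\vb z_t=-\frac\rho{\rho_f}\,\xi\vb a,\qquad\text{where }\vb a=-\frac{\rho_f}{\rho_0}\vb D_0^{(1)}.
\end{equation}
The field $\vb a$ has no zero in $\Omega_0$. At such a zero, any $\vb h'\ne\vb 0$ with $\vb h'\times\vb D_0^{(2)}=\vb 0$ would give a vector $(\vb 0,0,\vb h')$ in the kernel of $\vb M$. Thus $|\xi|\lesssim|\vb y_t|$ on $\Omega_0$. The divergence and the curl of the first relation in \eqref{acceleration} give
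\[
|\vb a|^2|\nabla\xi|^2=|\nabla\xi\cdot\vb a|^2+|\nabla\xi\times\vb a|^2=|\partial_tr_1-\xi\dv\vb a|^2+|\vb m_t-\xi\curl\vb a|^2,
\]
so $|\nabla\xi|\lesssim|U|_1$ on $\Omega_0$ too.

Finally, \eqref{acceleration} shows that $|\vb z_t|+|\vb n|\lesssim|\xi|+|\nabla\xi|$ throughout $\Omega$, and $\Lambda$ vanishes in $\omega$. Therefore
\begin{equation}\label{atzero}
|Z|^2\lesssim\Lambda\lesssim\mathbf 1_{\Omega_0}|U|_1^2\qquad\text{at }t=0,
\end{equation}
which contains \eqref{hyp2}.

\subsection{Completion of the proof}

Both hypotheses of Theorem \ref{thm:obs} hold. Combining its conclusion with \eqref{atzero}, we obtain
\[
\int_\Omega\Lambda\lesssim\int_{\Omega_0}|U|_1^2(x,0)\,dx\lesssim\|U\|^2_{H^1(Q_\omega)}\lesssim\mathfrak O.
\]
The last inequality follows from the definition of $U$, because $\alpha=\beta=0$ in $\omega$. This proves Theorem \ref{thm:main}.\qed

\section{Conclusion}

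Stability for the inverse electroseismic problem reduces to one observability estimate for a wave system coupled with ordinary differential equations in time. The reduction gives Lipschitz stability and needs seismic measurements from only one of the two experiments. It leaves in place the geometric condition \eqref{convex} on the speeds and the rank condition on the initial values.

\begin{thebibliography}{99}

\bibitem{BCS} M.~Bellassoued, M.~Cristofol and E.~Soccorsi, Inverse boundary value problem for the dynamical heterogeneous Maxwell system, \emph{Inverse Problems} 28 (2012); arXiv:1210.2293.

\bibitem{BY} M.~Bellassoued and M.~Yamamoto, Carleman estimate and inverse source problem for Biot's equations describing wave propagation in porous media, \emph{Inverse Problems} 29 (2013); arXiv:1304.5695.

\bibitem{Biot} M.~A.~Biot, Generalized theory of acoustic propagation in porous dissipative media, \emph{J. Acoust. Soc. Am.} 34 (1962), 1254--1264.

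\bibitem{BTX} E.~Bonnetier, F.~Triki and Q.~Xue, An inverse problem for an electroseismic model describing the coupling phenomenon of electromagnetic and seismic waves, arXiv:1804.00878 (2018).

\bibitem{BK} A.~L.~Bukhgeim and M.~V.~Klibanov, Uniqueness in the large of a class of multidimensional inverse problems, \emph{Soviet Math. Dokl.} 24 (1981), 244--247.

\bibitem{CdH} J.~Chen and M.~de Hoop, Inverse problem of electroseismic conversion. I: Inversion of Maxwell's equations with internal data, arXiv:1406.0367 (2014).

\bibitem{CY} J.~Chen and Y.~Yang, Inverse problem of electro-seismic conversion, \emph{Inverse Problems} 29 (2013), 115006.

\bibitem{EINT} M.~Eller, V.~Isakov, G.~Nakamura and D.~Tataru, Uniqueness and stability in the Cauchy problem for Maxwell and elasticity systems, in \emph{Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar XIV}, North-Holland, 2002, 329--349.

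\bibitem{GLY} Y.~Gao, P.~Li and Y.~Yang, On an inverse source problem for the Biot equations in electro-seismic imaging, arXiv:1802.07152 (2018).

\bibitem{HIY} X.~Huang, O.~Yu.~Imanuvilov and M.~Yamamoto, Stability for inverse source problems by Carleman estimates, \emph{Inverse Problems} 36 (2020); arXiv:1912.10484.

\bibitem{IY} O.~Yu.~Imanuvilov and M.~Yamamoto, Global Lipschitz stability in an inverse hyperbolic problem by interior observations, \emph{Inverse Problems} 17 (2001), 717--728.

\bibitem{Klibanov} M.~V.~Klibanov, Carleman estimates for global uniqueness, stability and numerical methods for coefficient inverse problems, \emph{J. Inverse Ill-Posed Probl.} 21 (2013), 477--560.

\bibitem{KM} M.~V.~Klibanov and J.~Malinsky, Newton--Kantorovich method for three-dimensional potential inverse scattering problem and stability of the hyperbolic Cauchy problem with time-dependent data, \emph{Inverse Problems} 7 (1991), 577--596.

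\bibitem{Pride} S.~Pride, Governing equations for the coupled electromagnetics and acoustics of porous media, \emph{Phys. Rev. B} 50 (1994), 15678--15696.

\end{thebibliography}

\end{document}
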